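\documentclass[reqno,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eqd}{\overset{d}{=}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\rem}{\mathrm{rem}}

\begin{document}
\title{Exchangeable Trait Allocations Without Finiteness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A trait allocation records the level at which each data point belongs to each of a collection of unlabeled groups. The known de Finetti theorem for trait allocations, and the known characterization of those with a probability function, assume that levels are integers and that each data point belongs to finitely many groups. In this work, we remove both assumptions from both results. Every exchangeable trait allocation, with levels in any standard Borel space, has the law of a family of traits of Aldous--Hoover form anchored at finite tuples of data points. Regular traits and dust are anchored at tuples of length zero and one, and in general every length is needed. The allocations that are invariant under shuffling each trait separately are the frequency models with Poisson dust of all orders. As an application, we represent all exchangeable set systems. Our representation matches the number of traits in every Borel set, and it matches the allocation itself under a separation condition. We show that in general it cannot match the allocation itself, or even the counts of pairs of traits.
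\end{abstract}
\maketitle

\section{Introduction}

A representation theorem turns a symmetry assumption into a list of all the models that satisfy it. For clustering, \citet{Kingman78} showed that an exchangeable partition has only two kinds of blocks: those that data points join with a fixed positive frequency, and singletons. \citet{Broderick13} gave a counterpart for regular feature allocations, where a data point may join several groups. \citet{Campbell18} extended the theory to \emph{trait allocations}, where membership in each group, or \emph{trait}, has an integer level. They proved that an exchangeable trait allocation consists of \emph{regular} traits, in which the memberships of the data points are conditionally i.i.d., and \emph{dust} traits, which contain a single data point. They also proved that the allocations with an exchangeable trait probability function (ETPF) are the \emph{frequency models}, in which the traits are conditionally independent and the dust is Poisson.

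These theorems assume that each data point belongs to finitely many traits. The same holds for the relational structures of \citet{Crane19} and for recent statistical work on traits \citep{Ghilotti25}. The assumption excludes many natural objects. A data point may have a positive real weight in each of infinitely many mixture components. Feature frequencies may fail to be summable. An individual lies in infinitely many clades of a coalescent tree, and a vertex of a dense graph lies in infinitely many edges. The last example shows that the conclusion, and not only the proof, must change: an edge is a trait that is neither regular nor dust.

In this work, we characterize exchangeable trait allocations with no finiteness assumption and with arbitrary levels. The description resembles the representation of exchangeable arrays \citep{Aldous81,Hoover79}, but it does not follow from it directly. The entries of an array come with labels on which permutations act, and traits do not. Our main task is to find such labels, and we will see that in the strongest sense they need not exist.

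We define trait allocations and their laws in Section~\ref{sec:alloc}, and introduce exchangeable labelings in Section~\ref{sec:label}. Section~\ref{sec:definetti} contains the main result, Theorem~\ref{thm:main}, and Section~\ref{sec:freq} characterizes frequency models. The corresponding theorems of \citet{Campbell18} are special cases. We treat set systems in Section~\ref{sec:sets}, and in Section~\ref{sec:limits} we disprove four natural strengthenings of the main result.

Several other lines of work are close to ours. \citet{Austin15} represents exchangeable random probability measures on sequence spaces, whereas a trait allocation is a random counting measure that need not be $\sigma$-finite. \citet{Forman18} and \citet{Gerstenberg20} describe two classes of exchangeable set systems in which a point may lie in infinitely many sets. \citet{Gerstenberg22} gives a functional representation for general consistent sequences of finite structures. Applied here, it expresses each finite restriction of an allocation as a function of uniform variables, but it does not follow individual traits. One of our tools, Lemma~\ref{lem:anchor}, is a form of the theorem of \citet{Nessonov20} and \citet{Tsankov24} on nonsingular actions of the symmetric group. The distinction between matching counts and matching countable sets is studied by \citet{Tsirelson06}.

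\subsection{Notation and conventions}
Let $\N=\{1,2,\dots\}$, $[N]=\{1,\dots,N\}$ and $[0]=\emptyset$. Let $G$ be the group of all permutations of $\N$, with the topology of pointwise convergence. A permutation is \emph{finite} if it moves finitely many indices. For finite $F\subset\N$, the subgroup fixing each point of $F$ is $G_F$. The set of $d$-tuples of distinct indices is $\A_d$, with $\A_0=\{\emptyset\}$. In expressions such as $n\in a$, a tuple stands for its set of entries. For $a\in\A_d$ we fix $g_a\in G$ with $g_a(i)=a_i$ for $i\le d$, taking the identity when $a=(1,\dots,d)$. The group acts on families indexed by points, tuples or finite sets through $(gz)_a=z_{g^{-1}a}$, and on measures by push-forward.

Throughout, $U=(U_I)$ is a family of i.i.d.\ uniform variables on $[0,1]$ indexed by the finite sets $I\subset\N$. For $b\in\A_r$ we write $U[b]=(U_{\{b_i:i\in I\}})_{I\subset[r]}$. We extend probability spaces when needed, and give each standard Borel space a compatible Polish topology. We use several times the following case of Fatou's lemma: if infinitely many events have the same positive probability, then with positive probability infinitely many of them occur.

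\section{Trait allocations}\label{sec:alloc}

Fix a standard Borel space $S$ of \emph{levels}, with a distinguished level $0$ that means non-membership. Feature allocations have $S=\{0,1\}$, and the allocations of \citet{Campbell18} have $S=\{0,1,2,\dots\}$. For example, the sequence $(2,0,1,0,0,\dots)$ describes a group to which index $1$ belongs at level $2$ and index $3$ at level $1$.

\begin{definition}
A \emph{trait} is an element of $S^\N$ other than the zero sequence $\mathbf 0$. A \emph{random trait allocation} $T$ is the multiset of nonzero members of a countable family $(\tau_k)$ of random elements of $S^\N$. For a Borel set $B\not\ni\mathbf 0$, the \emph{count} $T(B)\in\{0,1,\dots,\infty\}$ is the number of $k$ with $\tau_k\in B$.
\end{definition}

As is usual for point processes \citep{Last17}, the law of $T$ will be the joint law of its counts. There are two natural choices of sets to count, and we treat them together.

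\begin{definition}
In the \emph{Borel setting}, $S$ is arbitrary and the class $\B$ of \emph{test sets} consists of all Borel sets $B\not\ni\mathbf 0$. In the \emph{cylinder setting}, $S$ is finite and $\B$ consists of the sets $B\not\ni\mathbf 0$ that depend on finitely many coordinates. In either setting, $T\eqd T'$ means that $(T(B))_{B\in\B}$ and $(T'(B))_{B\in\B}$ have the same finite-dimensional distributions. We call $T$ \emph{exchangeable} if $gT\eqd T$ for every $g\in G$, where $gT$ is given by $(g\tau_k)$.
\end{definition}

The cylinder setting records exactly the restrictions $T_N$ of $T$ to $[N]$, where a restricted trait may now occur infinitely often. There it suffices to check finite permutations. In both settings $\B$ is a $G$-invariant ring of sets. All statements below hold in both settings unless one is specified.

\begin{definition}
We call $T$ \emph{separated} if there are test sets $B_1,B_2,\dots$ such that, almost surely, every trait of $T$ lies in some $B_i$ with $T(B_i)<\infty$. We call $T$ \emph{locally finite} if $S\setminus\{0\}$ is a union of Borel sets $S_1,S_2,\dots$ such that $T(\{\tau:\tau(n)\in S_j\})<\infty$ almost surely for all $n$ and $j$.
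\end{definition}

Locally finite allocations are separated. They include those of \citet{Campbell18}, whose lexicographic ordering supplies the family $(\tau_k)$. They also include real-valued allocations with $\sum_k|\tau_k(n)|^p<\infty$ for every $n$ and some $p>0$. The edge set of any random graph on $\N$ is separated, and so, in the Borel setting, is a collection of i.i.d.\ Bernoulli$(1/k)$ sequences, one for each $k\in\N$. Neither is locally finite in general. The next lemma, proved in Appendix~\ref{app}, shows that our definition of exchangeability agrees with the earlier one where both apply.

\begin{lemma}\label{lem:finite}
In the Borel setting, the law of a locally finite allocation is determined by its counts on sets depending on finitely many coordinates. It is exchangeable iff its law is invariant under finite permutations.
\end{lemma}

\section{Anchors and exchangeable labelings}\label{sec:label}

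Earlier proofs give the traits i.i.d.\ labels, in the manner of \citet{Aldous85}, and apply de Finetti's theorem to the sets of labels carried by the indices. Without finiteness, such a set can be dense and is no longer a random element of a standard Borel space. We instead attach each trait to a tuple of indices. For instance, a dust trait $\{3\}$ is attached to $(3)$, an edge $\{3,5\}$ to $(3,5)$ or $(5,3)$, and a regular trait to the empty tuple.

\begin{definition}
A \emph{labeling} is a family $\sigma=(\sigma_{k,a})$ of random elements of $S^\N$. Here $k$ runs through a countable set of \emph{types}, each with an \emph{arity} $d_k\ge0$, and the \emph{anchor} $a$ runs through $\A_{d_k}$. The labeling is \emph{exchangeable} if $g\sigma\eqd\sigma$ for all $g\in G$, where $(g\sigma)_{k,a}=g\sigma_{k,g^{-1}a}$.
\end{definition}

We need three lemmas, all proved in Appendix~\ref{app}. The first is a standard consequence of automatic continuity \citep{Kechris07}.

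\begin{lemma}\label{lem:dense}
Let $G$ act by linear isometries on a separable Hilbert space. Then the action is strongly continuous, and the vectors fixed by some $G_{[d]}$ are dense.
\end{lemma}

The second produces anchors. It is contained in the results of \citet{Nessonov20} and \citet{Tsankov24}, and our short proof follows the approach of the latter.

\begin{lemma}\label{lem:anchor}
Let $G$ act by Borel bijections on a standard Borel space $X$, preserving the null sets of a $\sigma$-finite measure $M$.
\begin{enumerate}
\item[(i)] There are finite $G_{[d]}$-invariant measures $\nu_d$ with $M\ll\sum_d\nu_d$.
\item[(ii)] Suppose $M$ is invariant. Up to null sets, $X$ has a partition into sets $X^F$, indexed by the finite $F\subset\N$, with $gX^F=X^{gF}$. Each $X^{[d]}$ has a countable partition into $G_{[d]}$-invariant sets $W_{d,j}$ of finite measure.
\end{enumerate}
\end{lemma}

The third lets us replace traits that cannot be anchored by ones that can. Given integers $e_l\ge0$, let $\Z$ be the space of real arrays $(z_{l,a})$ with $l\in\N$ and $a\in\A_{e_l}$. A \emph{rectangle} is a set $A\times B$ with $A\subset\Z$ Borel and $B\in\B$. The group acts diagonally on $\Z\times S^\N$.

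\begin{lemma}\label{lem:average}
Let $P$ be a $G$-invariant probability measure on $\Z$, and let $m$ be a measure on $\Z\times S^\N$ with first marginal at most $P$. In the Borel setting, assume also that its second marginal is at most a finite $G_{[e]}$-invariant measure $\nu$; in the cylinder setting put $e=0$. Then there are measures $m^d$, $d\ge e$, such that
\begin{enumerate}
\item[(i)] $m^d$ is $G_{[d]}$-invariant and has first marginal at most $P$;
\item[(ii)] if $R$ is a rectangle with $m(gR)=0$ for all $g\in G$, then $m^d(R)=0$;
\item[(iii)] $m^d(R)\to m(R)$ as $d\to\infty$, for every rectangle $R$.
\end{enumerate}
\end{lemma}

\section{De Finetti representation of exchangeable trait allocations}\label{sec:definetti}

In the following construction, each anchor draws its own levels from the uniform variables that it indexes. Given those variables, all other indices join the trait in an i.i.d.\ fashion.

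\begin{definition}\label{def:rep}
An allocation $T'$ is \emph{represented} if it is the multiset of nonzero members of a labeling of the form
\begin{equation}\label{eq:rep}
\sigma_{k,a}(n)=
\begin{cases}
f_{k,i}(U[a]) & n=a_i,\\
f_k(U[a_1,\dots,a_{d_k},n]) & n\notin a,
\end{cases}
\end{equation}
where the $f_k$ and $f_{k,i}$ are measurable $S$-valued functions. We say that $T$ has a \emph{de Finetti representation} if $T\eqd T'$ for some represented $T'$.
\end{definition}

Viewed as a function of $U$, the labeling \eqref{eq:rep} satisfies
\begin{equation}\label{eq:equiv}
\sigma_{k,ga}(gU)=g\,\sigma_{k,a}(U),
\end{equation}
so it is exchangeable.

\begin{theorem}\label{thm:main}
$T$ is exchangeable iff it has a de Finetti representation. In that case there is a represented $T'$, on an extension of the probability space, with $T'(B)=T(B)$ almost surely for each test set $B$. If $T$ is also separated, we may take $T'=T$ almost surely as multisets.
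\end{theorem}

The proof first encodes the counts of $T$ in an exchangeable array $Z$. It then splits $T$ in two. The first part is a function of $Z$, and we label it exactly using Lemma~\ref{lem:anchor}. The second part affects only counts that are infinite, and we replace it using Lemma~\ref{lem:average}. Finally we apply the following theorem of \citet{Hoover79}; see \citet[Chapter~7]{Kallenberg05}, or \citet[Theorem~A]{Gerstenberg22} for this form. If $Y=(Y_b)$ is indexed by $\bigcup_{r\ge0}\A_r$, has entries in a standard Borel space, and satisfies $gY\eqd Y$ for all $g\in G$, then
\begin{equation}\label{eq:hoover}
Y\eqd\bigl(F_{|b|}(U[b])\bigr)_b\quad\text{for some measurable functions }F_r.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A represented allocation is exchangeable by \eqref{eq:equiv}. Conversely, let $T$ be exchangeable.

\emph{Step 1: encoding the counts.}
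Regard $T$ as its family of counts, on which $G$ acts by permuting coordinates. The $L^2$ space of the law of $T$ is separable, since it embeds in that of the law of $(\tau_k)$. The group acts on it isometrically by $\phi\mapsto\phi\circ g^{-1}$. By Lemma~\ref{lem:dense}, it has a dense sequence $(\phi_l)$ with $\phi_l$ fixed by some $G_{[e_l]}$. Define $Z\in\Z$ by
\[
Z_{l,a}=\phi_l(g_a^{-1}T),\qquad a\in\A_{e_l}.
\]
Up to null sets this does not depend on the choice of $g_a$. Hence $Z(gT)=gZ(T)$ almost surely, and $(gZ,gT)\eqd(Z,T)$, for each $g$. By density, each count $T(B)$ is almost surely a function of $Z$. Let $P$ be the law of $Z$.

\emph{Step 2: splitting the allocation.}
Define a measure on $\Z\times S^\N$ by
\[
C(W)=\E\sum_{k:\,\tau_k\ne\mathbf 0}\ind\bigl((Z,\tau_k)\in W\bigr).
\]
Since $C(A\times B)=\E[\ind(Z\in A)T(B)]$, we have $C(gR)=C(R)$ for every rectangle $R$. Call $R$ \emph{finite} if $C(R)<\infty$. The finite rectangles form a $G$-invariant family. If $R$ is finite, then the finite measures $W\mapsto C(W\cap R)$ and $W\mapsto C(g(W\cap R))$ agree on rectangles, and therefore on all Borel sets.

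As a countable sum of finite measures, $C$ has the same null sets as a finite measure. So some countable union $D$ of finite rectangles contains every finite rectangle up to a $C$-null set. Since $\B$ is a ring, we may take the union to be disjoint. Let $C^\fin$ and $C^\rem$ be the restrictions of $C$ to $D$ and to its complement. Then $C^\rem$ vanishes on finite rectangles and $C^\fin$ is $\sigma$-finite. Moreover $C^\fin$ is $G$-invariant, because $C^\fin(W)$ is the supremum of $\sum_iC(W\cap R_i)$ over finite collections of disjoint finite rectangles $R_i$.

Let $T^\fin$ consist of the traits $\tau_k$ with $(Z,\tau_k)\in D$. For each rectangle $A\times B$ in the union defining $D$, the counting measure $\ind(Z\in A)\,T|_B$ is almost surely finite. It is determined by countably many counts, so it is almost surely a function of $Z$. Hence $T^\fin=t_Z$ almost surely for some kernel $t$, and $C^\fin(dz,d\tau)=P(dz)\,t_z(d\tau)$.

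\emph{Step 3: labeling $T^\fin$.}
Apply Lemma~\ref{lem:anchor}(ii) to $C^\fin$. For $a\in\A_d$, let $t^{j,a}_z$ be the restriction of $t_z$ to $\{\tau:(z,\tau)\in g_aW_{d,j}\}$. This kernel disintegrates the finite measure $C^\fin|_{g_aW_{d,j}}$, which $g$ maps to $C^\fin|_{g_{ga}W_{d,j}}$. By uniqueness of disintegration, for each $g$ and $P$-almost every $z$,
\begin{equation}\label{eq:tequiv}
t^{j,ga}_{gz}=g\,t^{j,a}_z.
\end{equation}

Let $V=(V_n)$ be i.i.d.\ uniform variables independent of everything so far. Given $(Z,V)$, form an independent list for each $(d,j,a)$ as follows. If $V_{a_1}<\dots<V_{a_d}$, list the finitely many atoms of $t^{j,a}_Z$, with multiplicity, in uniformly random order, and continue with copies of $\mathbf 0$. Otherwise use only copies of $\mathbf 0$. Let $\sigma_{(d,j,i),a}$ be the $i$th entry. Every finite set $F$ has exactly one ordering $a$ along which $V$ increases, and for that $a$ the sets $g_aW_{d,j}$ partition $X^F$. So almost surely these lists contain each trait of $T^\fin$ exactly as often as it occurs in $T^\fin$.

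\emph{Step 4: replacing the remainder.}
The measure $C^\rem$ is the sum over $k$ of restrictions of the laws of $(Z,\tau_k)$, and each summand has first marginal at most $P$. In the Borel setting, put $\lambda(B)=\sum_k2^{-k}\PP(\tau_k\in B\setminus\{\mathbf 0\})$. A test set $B$ is $\lambda$-null iff $T(B)=0$ almost surely, so $G$ preserves the null sets of $\lambda$. By Lemma~\ref{lem:anchor}(i), the second marginal of each summand is absolutely continuous with respect to $\sum_d\nu_d$. We can therefore split $S^\N$ into countably many Borel sets on each of which that marginal is at most a constant times one $\nu_d$.

In both settings, then, $C^\rem$ is a countable sum of measures $m$ that satisfy the hypotheses of Lemma~\ref{lem:average} and vanish on finite rectangles. Enumerate all the resulting measures $m^d$ as $m_1,m_2,\dots$, with $m_l$ invariant under $G_{[c_l]}$. Parts (ii) and (iii) of that lemma give:
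\begin{enumerate}
\item[(a)] every $gm_l$ vanishes on all finite rectangles;
\item[(b)] if $R$ is a rectangle with $m_l(R)=0$ for all $l$, then $C^\rem(R)=0$.
\end{enumerate}
For $a\in\A_{c_l}$ write $g_am_l(dz,d\tau)=P(dz)\,q^{l,a}_z(d\tau)$. The kernel has mass at most one, and we make it a probability kernel by adding the missing mass at $\mathbf 0$. Since $g(g_am_l)=g_{ga}m_l$, for each $g$ and $P$-almost every $z$ we have
\begin{equation}\label{eq:qequiv}
q^{l,ga}_{gz}=g\,q^{l,a}_z.
\end{equation}
Given $Z$, draw $\sigma_{(l,i),a}$ from $q^{l,a}_Z$ for all $l$, $i\in\N$ and $a\in\A_{c_l}$, independently of each other and of Step~3. Let $T''$ be the resulting allocation. For each test set $B$, almost surely, $T''(B)=\infty$ if some $q^{l,a}_Z(B)$ is positive, and $T''(B)=0$ otherwise.

\emph{Step 5: comparing the counts.}
Let $T'=T^\fin+T''$ and fix a test set $B$. For $c\in\N$, the event $\{T(B)\le c\}$ has the form $\{Z\in A\}$ up to a null set, and $A\times B$ is a finite rectangle. Thus $C^\rem(A\times B)=0$, and by (a) every $g_am_l(A\times B)$ is zero as well. So $T^\fin(B)=T(B)$ and $T''(B)=0$ almost surely on $\{T(B)<\infty\}$.

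Next, the event that $T(B)=\infty$, $T^\fin(B)<\infty$ and all $q^{l,a}_Z(B)$ vanish also has the form $\{Z\in A\}$. For this $A$ we have $m_l(A\times B)=0$ for all $l$, so $C^\rem(A\times B)=0$ by (b). But on this event infinitely many traits in $B$ lie outside $T^\fin$, so $C^\rem(A\times B)=\infty\cdot P(A)$. Hence $P(A)=0$, and $T'(B)=T(B)$ almost surely.

If $T$ is separated, the finite rectangles corresponding to $\{T(B_i)\le c\}\times B_i$ carry all of $C$. Then $C^\rem=0$, we may omit Step~4, and $T'=T^\fin=T$ almost surely.

\emph{Step 6: the functional form.}
Let $\sigma$ be the labeling of $T'$ formed by Steps~3 and~4 together. By \eqref{eq:tequiv} and \eqref{eq:qequiv}, its conditional law given $(Z,V)=(gz,gv)$ is the image under $g$ of its conditional law given $(Z,V)=(z,v)$, for almost every $(z,v)$. The law of $(Z,V)$ is invariant, so $\sigma$ is exchangeable.

For $b\in\A_r$, let $Y_b$ list the levels $\sigma_{k,b}(b_i)$ for $d_k=r$ and $i\le r$, together with the levels $\sigma_{k,(b_1,\dots,b_{r-1})}(b_r)$ for $d_k=r-1$. This array is exchangeable and contains every coordinate of $\sigma$. By \eqref{eq:hoover}, $\sigma$ has the law of a labeling of the form \eqref{eq:rep}. By the transfer theorem, we can construct $U$ on an extension so that \eqref{eq:rep} holds almost surely.
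\end{proof}

Local finiteness removes all but two kinds of traits. For integer levels, the next result is the de Finetti theorem of \citet[Section~4]{Campbell18}, once the dust of each index is counted by level.

\begin{corollary}\label{cor:two}
A locally finite allocation $T$ is exchangeable iff there is a conditionally i.i.d.\ sequence of pairs $(\xi_n,\xi'_n)\in S^\N\times S^\N$ such that $T$ consists of the nonzero members of two families: the regular traits $(\xi_{nk})_{n\in\N}$ for $k\in\N$, and the dust traits that have level $\xi'_{nk}$ at $n$ and level $0$ elsewhere, for $n,k\in\N$.
\end{corollary}

\begin{proof}
Sufficiency is clear. For necessity, $T$ is separated, so it is itself represented. Suppose that $a$ has an entry other than $n$, and that $\PP(\sigma_{k,a}(n)\in S_j)>0$. The orbit of $a$ under $G_{\{n\}}$ is infinite, and all anchors in it give the same probability. With positive probability, infinitely many traits then have level in $S_j$ at $n$, which is excluded. So $\sigma_{k,a}(n)$ can be nonzero only if $a=\emptyset$ or $a=(n)$. These levels are fixed functions of $(U_\emptyset,U_{\{n\}})$.
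\end{proof}

\begin{remark}\label{rem:support}
Let $\sigma$ be an exchangeable labeling and $F$ a finite set. Suppose $\Delta(\sigma)\subset\N$ is measurable, almost surely finite, and satisfies $\Delta(\pi\sigma)=\pi\Delta(\sigma)$ for all finite $\pi\in G_F$. Then $\Delta(\sigma)\subset F$ almost surely, because $\PP(n\in\Delta(\sigma))$ is constant for $n\notin F$ and tends to zero. In particular, a labeled trait with finitely many members is contained in its anchor. The allocation of all $d$-element subsets of $\N$ therefore needs arity at least $d$ in the Borel setting, so no bound on the arities is possible in Theorem~\ref{thm:main}.
\end{remark}

\section{Frequency models and probability functions}\label{sec:freq}

A probability function assigns a mass to each finite restriction, and it presupposes that the restriction has finitely many traits. The symmetry that an ETPF expresses does not need this assumption, as Corollary~\ref{cor:etpf} will show.

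\begin{definition}
The \emph{$N$-shuffle} of $T$ is obtained by applying an independent uniform permutation of $[N]$ to each trait. We call $T$ \emph{shuffle invariant} if it is exchangeable and has the same law as its $N$-shuffle for every $N$.
\end{definition}

The matching models have independent regular traits and Poisson dust at anchors of every length. Write $\mathcal P(S)$ for the space of probability measures on $S$.

\begin{definition}\label{def:freq}
$T$ has a \emph{frequency model} if there are integers $d_k\ge1$, random $\theta_k\in\mathcal P(S)$, and random probability measures $\Lambda_k$ on $S^{d_k}\times\mathcal P(S)$ such that $T$ has the law of the following allocation. Given $(\theta_k)$ and $(\Lambda_k)$, independently generate
\begin{enumerate}
\item for each $k$, one sequence with i.i.d.\ $\theta_k$ levels;
\item for each $k$ and $a\in\A_{d_k}$, a Poisson$(1)$ number of sequences, each formed by drawing $(s,\theta)$ from $\Lambda_k$, giving level $s_i$ to $a_i$, and giving i.i.d.\ $\theta$ levels to all other indices.
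\end{enumerate}
Then discard the zero sequences.
\end{definition}

No summability is imposed on the parameters.

\begin{theorem}\label{thm:freq}
$T$ has a frequency model iff it is shuffle invariant.
\end{theorem}

The idea is that shuffling decouples the regular traits of a de Finetti representation and, by the law of small numbers, turns the anchored traits into a Poisson process.

\begin{proof}
Consider measurable $u:S^\N\to[0,1]$ with $u(\mathbf 0)=0$, depending on finitely many coordinates in the cylinder setting. Put $\Phi_T(u)=\E\prod_{\tau\in T}(1-u(\tau))$. The law of $T$ and $\Phi_T$ determine each other: simple $u$ give the joint generating functions of the counts of disjoint test sets, and every $u$ is an increasing limit of simple ones. The $N$-shuffle has functional $\Phi_T(u_N)$, where $u_N(\tau)$ is the average of $u(\pi\tau)$ over the permutations $\pi$ of $[N]$.

A frequency model has functional
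\begin{equation}\label{eq:laplace}
\E\Bigl[e^{-\Lambda(u)}\prod_k\bigl(1-\theta_k^{\otimes\N}(u)\bigr)\Bigr],
\end{equation}
where $\Lambda$ is the sum over $(k,a)$ of the conditional laws of one sequence in step~(2). The measures $\Lambda$ and $\theta_k^{\otimes\N}$ are $G$-invariant. So \eqref{eq:laplace} is unchanged when $u$ is replaced by $u\circ g$ or by $u_N$, and the model is shuffle invariant.

Conversely, let $T$ be shuffle invariant. By Theorem~\ref{thm:main} we may assume it is represented. For a type of arity zero, let $\theta_k$ be the law of $\sigma_{k,\emptyset}(1)$ given $U_\emptyset$. For a type of positive arity, $U[a]$ determines the levels $s$ of $\sigma_{k,a}$ on $a$, and given $U[a]$ its other levels are i.i.d.\ with some law $\theta$. Let $\Lambda_k$ be the law of $(s,\theta)$ given $U_\emptyset$. We show that $\Phi_T(u_N)$ converges to \eqref{eq:laplace} for these parameters. Since $\Phi_T(u_N)=\Phi_T(u)$, this will finish the proof. By bounded convergence, it suffices to fix the value of $U_\emptyset$ and prove that almost surely
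\begin{equation}\label{eq:goal}
\prod_{k,a}\bigl(1-u_N(\sigma_{k,a})\bigr)\to e^{-\Lambda(u)}\prod_{k:\,d_k=0}\bigl(1-\theta_k^{\otimes\N}(u)\bigr).
\end{equation}

For a function $H\ge0$ of $U$, let $A_NH$ be the average of $H(\pi U)$ over the permutations of $[N]$. With $U_\emptyset$ fixed, events invariant under all finite permutations are trivial. Indeed, such an event is approximated by one depending on $(U_I)_{I\subset[r]}$, which a finite permutation moves to an independent event. Reverse martingale convergence, with truncation if $\E H=\infty$, gives $A_NH\to\E H$ almost surely. By \eqref{eq:equiv}, for every type $k$,
\[
\sum_au_N(\sigma_{k,a})=A_N\sum_au(\sigma_{k,a}).
\]
Write $x^N_k=u_N(\sigma_{k,\emptyset})$ and $x_k=\theta_k^{\otimes\N}(u)$ for arity zero, and $y^N_{k,a}=u_N(\sigma_{k,a})$ for positive arity. We obtain, almost surely,
\[
x^N_k\to x_k,\qquad\sum_kx^N_k\to\sum_kx_k,\qquad\sum_{k,a}y^N_{k,a}\to\Lambda(u).
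\]
If either limiting sum is infinite, then the left side of \eqref{eq:goal} tends to zero and the right side is zero, since $1-x\le e^{-x}$. Suppose both are finite. Scheff\'e's lemma gives $\sum_k|x^N_k-x_k|\to0$, and so $\prod_k(1-x^N_k)\to\prod_k(1-x_k)$.

It remains to prove that $\sup_{k,a}y^N_{k,a}\to0$, since then $\prod_{k,a}(1-y^N_{k,a})\to e^{-\Lambda(u)}$. Number the types by $\N$. Let $H_r$ be the sum of $u(\sigma_{k,a})$ over the pairs of positive arity with $k>r$ or $a\not\subset[r]$. By \eqref{eq:equiv}, $y^N_{k,a}$ is the average over $\pi$ of $u(\sigma_{k,\pi a}(\pi U))$. For $N\ge r$, the proportion of $\pi$ with $\pi a\subset[r]$ is at most $r/N$, and for every other $\pi$ the term is at most $H_r(\pi U)$. Therefore
\[
\sup_{k,a}y^N_{k,a}\le r/N+A_NH_r\to\E H_r\qquad(N\to\infty).
\]
Finally $\E H_r\to0$ as $r\to\infty$, because it is a tail of the convergent series $\Lambda(u)=\sum_{k,a}\E\,u(\sigma_{k,a})$.
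\end{proof}

Now let the levels be integers, and let each index have finitely many traits. The \emph{profile} of a finite allocation $t$ of $[N]$ is the multiset of the orbits of its traits under permutations of $[N]$. Let $\kappa(t)$ be the number of distinct orderings of $t$. In these terms, $T$ has an \emph{ETPF} if $\PP(T_N=t)/\kappa(t)$ depends only on $N$ and the profile of $t$. We recover the characterization of \citet[Section~5]{Campbell18}.

\begin{corollary}\label{cor:etpf}
For such $T$, the following are equivalent: $T$ has an ETPF; $T$ is shuffle invariant; $T$ has a frequency model whose dust consists of singletons, with conditionally independent Poisson numbers at each index and level.
\end{corollary}

\begin{proof}
Suppose $t$ has $m_o$ traits in the orbit $o$, and let $t(\tau)$ denote multiplicities. Shuffling preserves the profile, and it turns any allocation with the profile of $t$ into $t$ with probability $\prod_om_o!\,|o|^{-m_o}/\prod_\tau t(\tau)!$. This is $\kappa(t)$ times a function of $N$ and the profile. So $T$ has an ETPF iff each $T_N$ is invariant in law under the $N$-shuffle. That invariance implies invariance of $T_N$ under the $M$-shuffle for $M\le N$, and under any fixed permutation of $[N]$. By Lemma~\ref{lem:finite}, it is equivalent to shuffle invariance of $T$. For the last equivalence, run the proof of Theorem~\ref{thm:freq} with the representation of Corollary~\ref{cor:two}.
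\end{proof}

\begin{remark}
\citet{Campbell18} also state a correspondence between constrained ETPFs and frequency models conditioned on a constraint. We do not extend it, because it needs amendment already in their setting. Constrain each index to have one or two traits, all of level one, and let every index have exactly two singleton traits. This allocation has a constrained ETPF, since it is the only admissible allocation of $[N]$ with its profile. But if a conditioned frequency model can give an index exactly two dust traits and nothing else, then it can also give it exactly one.
\end{remark}

\section{Application: exchangeable set systems}\label{sec:sets}

An \emph{exchangeable set system} is a random sequence $(\mathcal H_N)$ in which $\mathcal H_N$ is a family of subsets of $[N]$, its law is invariant under permutations of $[N]$, and $\mathcal H_N=\{A\cap[N]:A\in\mathcal H_{N+1}\}$. By convention $\emptyset\in\mathcal H_N$. Hierarchies \citep{Forman18} and interval hypergraphs \citep{Gerstenberg20} are examples, and for those classes the cited papers give more detailed geometric descriptions. Theorem~\ref{thm:main} applies with no restriction on how the sets overlap.

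\begin{corollary}
A set system is exchangeable iff it has the law of
\[
\mathcal H_N=\{\emptyset\}\cup\{A_{k,a}\cap[N]:k\in\N,\ a\in\A_{d_k}\},\qquad N\in\N,
\]
where the indicators of the sets $A_{k,a}$ are given by \eqref{eq:rep} with $S=\{0,1\}$.
\end{corollary}

\begin{proof}
Sufficiency follows from \eqref{eq:equiv}. For necessity, extend each nonempty $A\in\mathcal H_N$ to a subset of $\N$ whose trace on every $[M]$ lies in $\mathcal H_M$, by adding each successive index whenever possible. Let $T$ contain infinitely many copies of each extension. If a test set $B$ depends only on the coordinates in $[N]$, then $T(B)=\infty$ when $B$ contains the indicator of a member of $\mathcal H_N$, and $T(B)=0$ otherwise. So $T$ is exchangeable in the cylinder setting. The represented allocation from Theorem~\ref{thm:main} has the same counts, and hence the same nonempty traces.
\end{proof}

\section{Limits of the representation}\label{sec:limits}

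It is natural to hope that the last assertion of Theorem~\ref{thm:main} holds without separation, at least under a stronger symmetry. Following \citet{Tsirelson06}, say that two allocations are \emph{strongly equal in law} if they can be coupled to be almost surely equal as multisets. Call $T$ \emph{strongly exchangeable} if $gT$ and $T$ are strongly equal in law for every $g\in G$. Every represented allocation has this property, but the converse fails, even for features.

\begin{theorem}\label{thm:limits}
\leavevmode
\begin{enumerate}
\item[(i)] For $S=\{0,1\}$, there is a strongly exchangeable allocation that is not strongly equal in law to any represented allocation.
\item[(ii)] For $S=[0,1]^\N$, there are a strongly exchangeable allocation $T$ and a Borel set $Q$ such that, almost surely, $T$ has at least two traits and every pair of its traits lies in $Q$. No represented allocation has this property. Thus Theorem~\ref{thm:main} fails for counts of pairs.
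\item[(iii)] In the Borel setting, invariance under finite permutations does not imply a de Finetti representation.
\item[(iv)] In the cylinder setting, the finite set $S$ cannot be replaced by $\{0,1,2,\dots\}$.
\end{enumerate}
\end{theorem}

The first two parts use the universal cover $\Gamma$ of the complete graph on $\N$. This is a tree whose vertices have colors $c(v)\in\N$. Each vertex has exactly one neighbor of every other color, and none of its own. Whenever $g\in G$ and $c(v')=g(c(v))$, there is an automorphism $\hat g$ of $\Gamma$ with $\hat gv=v'$ and $c\circ\hat g=g\circ c$, built outward from $v$. So every permutation of the colors is a symmetry of the tree, but the tree has no center at which anchors could be based.

\begin{proof}
(i) Independently for each $n$, let $(X_v(n))_{v\in\Gamma}$ be a fair bit at one vertex, flipped independently with probability $1/4$ across each edge. Its law is invariant under automorphisms of $\Gamma$. For each $v$, put two traits in $T$: the sequence $X_v$ with coordinate $c(v)$ set to $0$, and with that coordinate set to $1$. The family $(gX_{\hat g^{-1}v})_v$ has the law of $(X_v)_v$ and produces $gT$ by the same rule. So $T$ is strongly exchangeable.

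Almost surely, $X_v$ and $X_w$ disagree on a set of density $(1-2^{-\mathrm{dist}(v,w)})/2$ for all $v,w$. The multiset $T$ therefore determines the colored tree. A vertex is a pair of traits that differ at exactly one index, its color is that index, and distances are read from densities. This reconstruction commutes with finite permutations.

Suppose an exchangeable labeling $\sigma$ lists an allocation strongly equal in law to $T$. Choose a type $k$ whose members are nonzero with positive probability. If $\sigma_{k,a}$ and $\sigma_{k,a'}$ are nonzero, let $\Delta(a,a')$ be the set of colors on the path between their vertices, endpoints included. Otherwise let it be empty. Remark~\ref{rem:support} gives $\Delta(a,a')\subset a\cup a'$ almost surely. There are pairwise disjoint anchors $a,a',a''$ whose three traits are all nonzero with positive probability; they are all empty if $d_k=0$. The three paths joining the corresponding vertices share a vertex. Its color lies in
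\[
(a\cup a')\cap(a\cup a'')\cap(a'\cup a'')=\emptyset,
\]
a contradiction.

(ii) Independently for each $n,i\in\N$, delete each vertex of color $n$ with probability $1/2$. Give an independent uniform mark to each deleted vertex and to each remaining component. Let $\tau_v(n)_i$ be the mark received by $v$. Let $T$ consist of the $\tau_v$ with $v$ at even distance from a fixed vertex. These vertices include every color, so $\hat g$ can be chosen to preserve them. As in (i), $T$ is strongly exchangeable.

For $x,y\in S$, let $\delta(x,y)$ be $-\log_2$ of the upper density of $\{i:x_i=y_i\}$. For $v\ne w$, let $r_n$ be the number of vertices of color $n$ on the path between them, endpoints included. The marks of $v$ and $w$ agree with probability $2^{-r_n}$. So almost surely $\delta(\tau_v(n),\tau_w(n))=r_n$, and $\tau_v(n)=\tau_w(n)$ when $r_n=0$. Also $\sum_nr_n=\mathrm{dist}(v,w)+1$ is odd. Hence every pair of traits of $T$ lies in the set $Q$ of pairs $(\tau,\tau')$ that differ at finitely many indices and for which the numbers $\delta(\tau(n),\tau'(n))$ are integers with odd sum.

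Suppose an exchangeable labeling lists at least two traits, with all pairs in $Q$, almost surely. By Remark~\ref{rem:support}, two listed traits can differ only on the union of their anchors. Two traits of arity zero would thus be equal, which $Q$ forbids. So some type of positive arity is nonzero with positive probability. With positive probability we then have three listed traits $\rho_1,\rho_2,\rho_3$ with disjoint anchors $a^1,a^2,a^3$. At $n\in a^j$, the two traits other than $\rho_j$ have a common level $x(n)$. Put
\[
s_j=\sum_{n\in a^j}\delta(\rho_j(n),x(n)).
\]
These are integers, and the sum attached to the pair $(\rho_j,\rho_l)$ is $s_j+s_l$. The three numbers $s_j+s_l$ cannot all be odd, a contradiction.

(iii) Let $T$ consist of all sets that differ in finitely many places from a fixed subset of $\N$ with no density. It is invariant under finite permutations. But each trait in \eqref{eq:rep} is conditionally i.i.d.\ off its anchor, and so has a density almost surely.

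(iv) Let $T$ consist of the injective sequences $\N\to\N$ that eventually have the form $n\mapsto n+c$. The restriction $T_N$ contains every injective sequence $[N]\to\N$ infinitely often and nothing else, so it is permutation invariant. A represented allocation with these restrictions would be nonempty and would have only injective traits. But a conditionally i.i.d.\ sequence in a countable set repeats a value almost surely.
\end{proof}

\section{Conclusions}

In this work, we extended the de Finetti and frequency model characterizations of trait allocations to arbitrary levels and infinitely many traits per data point. Regular traits and dust turn out to be the first two terms of a hierarchy indexed by the length of an anchor. The hierarchy accounts for the law of every exchangeable allocation, and for the allocation itself whenever its traits are separated. In general it cannot account for the allocation itself, or for its pairs of traits. We have not addressed when two families of functions in \eqref{eq:rep} give the same law.

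\appendix
\section{Proofs of results in the main text}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
We may take the $S_j$ disjoint. The sets
\[
\{\tau:\tau(1)=\dots=\tau(n-1)=0,\ \tau(n)\in S_j\}
\]
depend on finitely many coordinates and partition the traits. The allocation is almost surely a finite measure on each of them. By a monotone class argument inside each one, the counts of sets depending on finitely many coordinates determine all counts. For $g\in G$, the allocation $gT$ is locally finite with the same $S_j$. On any finitely many such sets, its counts equal those of $\pi T$ for a suitable finite permutation $\pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
\citet{Kechris07} prove that every homomorphism from $G$ to a separable topological group is continuous. The isometry group with the strong operator topology is separable, so the action is strongly continuous. Given $h$ and $\epsilon>0$, there is then a $d$ with $\|gh-h\|\le\epsilon$ for all $g\in G_{[d]}$. The unique element of least norm in the closed convex hull of $G_{[d]}h$ is fixed by $G_{[d]}$ and lies within $\epsilon$ of $h$.
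\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:anchor}]
All statements about sets hold up to null sets. Let $G$ act isometrically on $L^2(M)$ by
\[
(gh)(x)=h(g^{-1}x)\Bigl(\frac{d(gM)}{dM}(x)\Bigr)^{1/2}.
\]
Let $X_F$ be the essential union of the sets $\{h\ne0\}$ over all $h$ fixed by $G_F$. The action commutes with $h\mapsto|h|$. Summing countably many absolute values with small weights, we find a single $G_F$-fixed $h_F\ge0$ with $X_F=\{h_F>0\}$. The sets $X_F$ increase with $F$ and satisfy $gX_F=X_{gF}$. They cover $X$ by Lemma~\ref{lem:dense}. The measures $\nu_d=h_{[d]}^2M$ prove (i).

For (ii), we claim that $X_F\cap X_{F'}=X_I$ when $I=F\cap F'$. The vector $h'=h_{F'}\ind_{X\setminus X_I}$ is fixed by $G_{F'}$. Choose $g_j\in G_{F'}$ with $g_j(F\setminus I)\cap[j]=\emptyset$, and let $h$ be a weak cluster point of $(g_jh_F)$. Any finite permutation in $G_I$ lies in $G_{g_jF}$ for all large $j$, and so fixes $h$. By continuity, $G_I$ fixes $h$. Hence $h$ vanishes off $X_I$, and $\langle h,h'\rangle=0$. But $\langle g_jh_F,h'\rangle=\langle h_F,h'\rangle$ for every $j$. So the nonnegative functions $h_F$ and $h'$ are orthogonal, which proves the claim.

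Almost every $x$ therefore has a least $F$ with $x\in X_F$. Let $X^F$ be the set on which that least set is $F$. These sets partition $X$ and satisfy $gX^F=X^{gF}$. When $M$ is invariant, $h_{[d]}$ is a $G_{[d]}$-invariant square-integrable function. We may then take $W_{d,j}=X^{[d]}\cap\{2^j<h_{[d]}\le2^{j+1}\}$ for integers $j$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
For $N>d\ge e$, let $m^{d,N}$ be the average of $\pi m$ over the permutations $\pi$ of $\{d+1,\dots,N\}$. Its first marginal is at most $P$. In the Borel setting its second marginal is at most $\nu$, and in the cylinder setting $S^\N$ is compact. So the sequence is tight. Let $m^d$ be a weak subsequential limit as $N\to\infty$. It satisfies the same marginal bounds.

The limit is invariant under the finite permutations in $G_{[d]}$. These are dense in $G_{[d]}$, and $g\mapsto g(z,\tau)$ is continuous for each $(z,\tau)$. Dominated convergence gives (i).

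Along the subsequence we also have convergence on every rectangle $A\times B$. To see this, approximate $\ind_A$ in $L^1(P)$ and $\ind_B$ in $L^1(\nu)$ by continuous $[0,1]$-valued functions. The marginal bounds make the errors uniform in $N$. In the cylinder setting $\ind_B$ is already continuous. This gives (ii), and also
\[
|m^d(A\times B)-m(A\times B)|\le\sup_{g\in G_{[d]}}\bigl(P(A\triangle gA)+\nu(B\triangle gB)\bigr).
\]
In the cylinder setting the second term is omitted once $d$ is so large that $G_{[d]}$ fixes $B$. The sets $A$ and $B$ can be approximated in measure by sets depending on finitely many coordinates, and $G_{[d]}$ fixes these for large $d$. Since $G_{[d]}$ preserves $P$ and $\nu$, the right side tends to zero. This proves (iii).
\end{proof}

\end{document}
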